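# Amalgamation of compact Lie groups and the isomorphism problem for locally simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonal direct limits of finite-dimensional simple Lie algebras are classified by supernatural numbers and real parameters. We show that no classification of this kind exists for general direct limits: isomorphism is Borel complete already for unions of chains of algebras $\mathfrak{sl}_n$. The main step is an amalgamation theorem. Two compact Lie groups can be amalgamated over a common closed subgroup if and only if they have bi-invariant Riemannian metrics that agree on it. This answers Bergman's 1987 question for every $SU(n)$ and determines which compact Lie groups are amalgamation bases.

## 1. Introduction

### Known results

A Lie algebra is *locally simple* if it is the union of a chain $\mathfrak g_1\subset\mathfrak g_2\subset\cdots$ of finite-dimensional simple Lie algebras. Baranov and Zhilinskii [BZ] classified the *diagonal* ones over an algebraically closed field of characteristic zero. In these, the natural $\mathfrak g_{i+1}$-module restricts to a sum of natural, conatural and trivial $\mathfrak g_i$-modules. Baranov [Ba] obtained the parallel classification of associative algebras with involution in every characteristic. The invariants are two supernatural numbers and two real numbers. For general locally simple Lie algebras the classification problem has remained open; see [PP, §2].

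A compact group $A$ is an *amalgamation base* if, for any embeddings of $A$ in compact groups $B$ and $C$, there are embeddings of $B$ and $C$ in a compact group that agree on $A$. Bergman [Be] showed that incompatible bi-invariant metrics obstruct amalgamation. He asked whether $S^1$ and $SU(n)$ are amalgamation bases (Question 20; see [JKTY]). Joswig, Kummer, Thom and Yun [JKTY] gave computational evidence for circles in $SU(3)$. Thom [Th] recently proved that $S^1$, $SU(2)$ and $SO(3)$ are amalgamation bases. To my knowledge the question was open for every $SU(n)$ with $n\ge3$.

### New results

**Theorem A.** There is a Borel map $H\mapsto L_H$ from graphs on $\mathbb N$ to Lie algebra structures on $\mathbb Q^{(\mathbb N)}$ with the following properties. Each $L_H$ is the union of a chain of algebras $\mathfrak{sl}_n(\mathbb Q)$. For every field $\mathbb F$ of characteristic zero,
$$L_H\otimes\mathbb F\cong L_{H'}\otimes\mathbb F\iff H\cong H'.$$

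Graph isomorphism is Borel complete, and in particular is not a Borel relation [FS]. So over any countable field of characteristic zero, isomorphism of locally simple Lie algebras has the greatest complexity possible for countable structures. There is no Borel assignment of complete invariants compared by Borel conditions, as there is in [BZ] and [Ba].

**Theorem B.** Let $A\to B$ and $A\to C$ be embeddings of compact Lie groups, not necessarily connected. The following are equivalent.

1. There are embeddings of $B$ and $C$ in a compact group that agree on $A$.
2. There are such embeddings in some $U(n)$.
3. There are $\operatorname{Ad}$-invariant inner products on $\operatorname{Lie}B$ and $\operatorname{Lie}C$ that agree on $\operatorname{Lie}A$.

**Corollary.** A compact Lie group $A$ is an amalgamation base if and only if $\operatorname{Lie}A$ is zero or irreducible as a real $A$-module. In particular, every compact simple Lie group, including every $SU(n)$, is an amalgamation base.

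### Method

The key idea of [Ba] is to replace an embedding by its *signature*, the decomposition of the restricted natural module. Signatures determine embeddings up to conjugacy. Two limits are therefore isomorphic exactly when their sequences of signatures can be intertwined, as in Elliott's argument [El].

For diagonal embeddings, signatures compose linearly, and intertwining is a matter of divisibility. For general embeddings they compose by plethysm, and it is unclear whether two given signatures can be completed to a commutative square at all. Sections 2 and 3 solve this positivity problem, and Section 4 deduces Theorem B. Sections 5–7 carry out the intertwining and prove Theorem A.

## 2. Correcting a mismatch

### 2.1. Systems

A *system* consists of the following data.

* Finitely many compact connected Lie groups $S_v$, with maximal tori $T_v$ and Weyl groups $W_v$. Each $\operatorname{Lie}S_v$ has an invariant inner product that is rational on the lattice $\ker\exp\subset\operatorname{Lie}T_v$.
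* A finite set of *gluing maps*. These are isomorphisms $g:D_g\to D_g'$ between closed subgroups $D_g\subset T_v$ and $D'_g\subset T_{v'}$, with isometric differentials. The set is closed under inverses and contains every $W_v$.
* A torus $Z$, possibly trivial, embedded in the centre of every $S_v$. It lies in every $D_g$, and every $g$ is the identity on it.

The torus $Z$ is needed only for an induction. For a smooth function $f$ on $\bigsqcup T_v$, let $\Delta_gf=f\circ g-f$, a function on $D_g$, and let $\Delta f=(\Delta_gf)_g$. Call $f$ *matched* if $\Delta f=0$. Matched functions are Weyl invariant.

A *character* means the character of an actual representation, possibly zero. We regard it as a function on the maximal torus.

**Theorem C.** In any system, every irreducible character of every $S_v$ occurs in some matched family of characters $(u_v)$.

We identify the characters of a subtorus $Y_0\subset T_v$ with a lattice in $\operatorname{Lie}Y_0$ by $e^\mu(\exp x)=e^{2\pi i(\mu,x)}$. Restriction to a subtorus is then orthogonal projection. The character lattice $\Lambda_v$ of $T_v$ is commensurable with $\ker\exp$.

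A *flat* is a coset $Y=tY_0\subset T_v$, where $Y_0$ is a subtorus and $t$ has finite order. The components of each $D_g$ are flats. A *chart* of $Y$ is a composite of gluing maps, possibly empty, that is defined on all of $Y$. We regard it as a map on $Y$.

**A flat has only finitely many charts.** Indeed, a chart extends to a homomorphism on $\langle t\rangle Y_0$. The image of $t$ has finitely many possibilities. So does the differential, because it sends a basis of $\ker\exp\cap\operatorname{Lie}Y_0$ to lattice vectors of the same lengths.

### 2.2. Tame maps

For a smooth function $h$ on a flat $tY_0$, let $\hat h(\nu)$ be the Fourier coefficients of $y\mapsto h(ty)$. For $\varepsilon>0$ and $p\in\{1,\infty\}$ put
$$\|h\|_{\varepsilon,p}=\big\|\big(\hat h(\nu)e^{\varepsilon|\nu|^2}\big)_\nu\big\|_{\ell^p}\in[0,\infty],\qquad \deg h=\sup\{|\nu|^2:\hat h(\nu)\neq0\}.$$
These quantities do not depend on $t$ and are preserved by charts. For a finite family of functions on flats, take the sum of the norms and the maximum of the degrees.

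A linear map $\Psi$ between spaces of such families is *tame* if there is a constant $K$ with
$$\|\Psi h\|_{\varepsilon,p}\le K(1+\varepsilon^{-K})e^{K\varepsilon}\|h\|_{\varepsilon,p}\qquad\text{for all }h,\ \varepsilon>0,\ p\in\{1,\infty\}.$$
Sums and composites of tame maps are tame. Letting $\varepsilon\to\infty$ gives $\deg\Psi h\le\deg h+K$. In particular, tame maps preserve trigonometric polynomials.

A *binomial* is a function $e^\alpha-\zeta$, where $\zeta$ is a root of unity.

**Lemma 1.**

(a) Taking a fixed derivative normal to a subflat and restricting it to that subflat is tame. In particular, $\Delta$ is tame.

(b) Let $e^\alpha-\zeta$ be a binomial that is not identically zero on a flat $Y$. On the smooth functions on $Y$ that vanish on its zero set, the maps $h\mapsto h/(e^\alpha-\zeta)$ and $h\mapsto e^\alpha h/(e^\alpha-\zeta)$ are tame.

*Proof.* (a) The frequency $\mu=\nu+\mu^\perp$ is sent to its projection $\nu$. Its weighted coefficient is multiplied by a phase and by $q(\mu^\perp)e^{-\varepsilon|\mu^\perp|^2}$, where $q$ is a fixed polynomial. For fixed $\nu$, the vector $\mu^\perp$ runs over a coset of a fixed lattice. The sum of $|q(\mu^\perp)|e^{-\varepsilon|\mu^\perp|^2}$ over any such coset is at most $K(1+\varepsilon^{-K})$. This gives both estimates.

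(b) After a translation, $Y$ is a torus and $\alpha$ is a character of it. We may assume $\alpha\ne0$. The quotient $w=h/(e^\alpha-\zeta)$ is smooth, and $\hat h(\nu)=\hat w(\nu-\alpha)-\zeta\hat w(\nu)$. Hence
$$\hat w(\nu)=\sum_{m\ge1}\zeta^{m-1}\hat h(\nu+m\alpha)=-\sum_{m\ge0}\zeta^{-m-1}\hat h(\nu-m\alpha).$$
Use the first formula if $(\nu,\alpha)\ge0$ and the second otherwise. In either case $|\nu\pm m\alpha|^2\ge|\nu|^2+m^2|\alpha|^2$. So $\|w\|_{\varepsilon,p}\le\|h\|_{\varepsilon,p}\sum_{m\in\mathbb Z}e^{-\varepsilon m^2|\alpha|^2}$. Finally, $e^\alpha w=h+\zeta w$. ∎

The *normal $N$-jet* of $f$ along $Y=tY_0$ assigns to $y\in Y$ the Taylor polynomial of degree $<N$ of $x\mapsto f(y\exp x)$, for $x\perp\operatorname{Lie}Y_0$. Its coefficients form a finite family of functions on $Y$. If they are all zero, $f$ *vanishes to order $N$* along $Y$.

**Lemma 2.** Let $Y\subset T_v$ be a flat, and let $u$ be a product of binomials on $T_v$, none identically zero on $Y$. Consider the prescribed normal $N$-jets $c$ along $Y$ whose coefficients are divisible by $u^{N^2}|_Y$. There is a tame map assigning to each such $c$ a smooth function on $T_v$ that is divisible by $u^N$ and has normal $N$-jet $c$.

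*Proof.* Write $Y=tY_0$. For each character $\nu$ of $Y_0$ choose an extension $\tilde\nu\in\Lambda_v$, with $|\tilde\nu-\nu|$ bounded. Define $(\operatorname{ext}h)(ts)=\sum_\nu\hat h(\nu)e^{\tilde\nu}(s)$. Let $\gamma_i$ be a basis of $\Lambda_v\cap(\operatorname{Lie}Y_0)^\perp$, and put $z_i=e^{\gamma_i}/e^{\gamma_i}(t)-1$. Then $z_i(y\exp x)=e^{2\pi i(\gamma_i,x)}-1$ for $y\in Y$.

For fixed $M$ and a fixed monomial $z^I$, we claim that
$$h\mapsto z^Iu^M\operatorname{ext}(h/u^M)\tag{1}$$
is tame on functions divisible by $u^M|_Y$. Expand $z^Iu^M$ into terms $e^{\gamma+\eta}$. Here $\gamma$ is normal to $Y$, and $\eta$ is the sum of the exponents of some of the binomial factors of $u^M$. By Lemma 1(b), the map $h\mapsto e^\eta h/u^M$ is tame on $Y$. Up to phases, $e^{\gamma+\eta}\operatorname{ext}(h/u^M)$ has the same Fourier coefficients as $e^\eta h/u^M$, at frequencies shifted by bounded normal vectors. This costs a factor at most $e^{K\varepsilon}$, which proves the claim.

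Suppose the jet still to be realized has no terms of degree $<r$ and is divisible by $u^M$. Its degree $r$ part is that of $\sum_{|I|=r}h_Iz^I$, for suitable functions $h_I$ on $Y$. Apply (1) to the $h_I$ and subtract the jet of the sum. The remaining jet has no terms of degree $\le r$. It is divisible by $u^{M-N}$, by the Leibniz rule. Do this for $r=0,\dots,N-1$, with $M=N^2-rN\ge N$, and add up the functions obtained. ∎

### 2.3. The correction operator

**Proposition 3.** There is a tame map $\Phi$, defined on the image of $\Delta$, with $\Delta\Phi h=h$. Thus $f-\Phi\Delta f$ is matched for every smooth $f$.

*Proof.* Let $n=\max\dim T_v$. For $k=n,\dots,0$ we define a finite set $\mathcal Y_k$ of $k$-dimensional flats, and a function $u_Y$ for each $Y\in\mathcal Y_k$.

Take the $k$-dimensional components of the groups $D_g$. If $k<n$, add the components of the zero sets of $u_Y|_Y$ for $Y\in\mathcal Y_{k+1}$. Let $\mathcal Y_k$ consist of the images of these flats under all their charts.

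For $Y\in\mathcal Y_k$ lying in $T_v$, choose a product $u_Y$ of binomials, none identically zero on $Y$, that vanishes on

* every other member of $\mathcal Y_k$ in $T_v$, and
* every $D_g\subset T_v$ of dimension $<k$.

This is possible because each flat is the common zero set of a family of binomials.

Put $N_n=1$ and $N_{k-1}=N_k+m_kN_k^2$, where $m_k$ bounds the number of factors of the $u_Y$ with $Y\in\mathcal Y_k$. Consider the condition

> $(*)_k$: $\Delta_gf=0$ whenever $\dim D_g\le k$, and each $\Delta_gf$ vanishes to order $N_k$ along every $Y\in\mathcal Y_k$ contained in $D_g$.

Condition $(*)_{-1}$ is empty, and $(*)_n$ says that $f$ is matched. Since $\Delta$ is tame, it suffices to prove the following: if $f$ satisfies $(*)_{k-1}$, then there is $F$, depending tamely on $\Delta f$, such that $f-F$ satisfies $(*)_k$. Write $N=N_k$.

*The jets of $F$.* Choose one flat $Y$ from each class of members of $\mathcal Y_k$ related by charts. For a chart $j$ of $Y$, let $\mathfrak n_j$ be the normal space of $jY$. Let $\mathcal V$ be the direct sum, over all $j$, of the spaces of polynomials of degree $<N$ on $\mathfrak n_j$. The normal $N$-jets of $f$ at the points $j(y)$ give a function $Jf:Y\to\mathcal V$.

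Define a linear map $\delta$ on $\mathcal V$ with one component for each pair $(g,j)$ such that $jY\subset D_g$:
$$\delta(p)_{g,j}=(p_{gj}\circ dg-p_j)\big|_{\mathfrak n_j\cap\operatorname{Lie}D_g}.$$
This makes sense because $dg$ is isometric, and so maps $\mathfrak n_j\cap\operatorname{Lie}D_g$ into $\mathfrak n_{gj}$. The function $\delta Jf$ lists the normal $N$-jets of the functions $\Delta_gf$ along the flats $jY$, taken inside $D_g$.

Choose a linear map $\delta^+$ with $\delta\delta^+\delta=\delta$. The charts that map $Y$ onto itself form a finite group. It acts on the source and target of $\delta$ by precomposition on the indices $j$, and $\delta$ is equivariant. By averaging, we may take $\delta^+$ equivariant too.

Put $c=\delta^+\delta Jf$. Equivariance gives $c_{j\gamma}(y)=c_j(\gamma y)$ for every $\gamma$ in this group. Two charts with the same image differ by such a $\gamma$. Hence $c$ prescribes a well-defined normal $N$-jet $c_{Y'}$ along each $Y'=jY$. By Lemma 1(a), it depends tamely on $\Delta f$.

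*Divisibility.* Charts carry the members of $\mathcal Y_{k-1}$ inside $Y$ onto those inside $jY$. By $(*)_{k-1}$, the coefficients of $c_{Y'}$ therefore vanish to order $N_{k-1}-N=m_kN^2$ along each component of the zero set of $u_{Y'}|_{Y'}$. Dividing by one binomial lowers these orders by at most one. So $c_{Y'}$ is divisible by $u_{Y'}^{N^2}$. For $k=0$ this is automatic.

*Construction of $F$.* Realize each $c_{Y'}$ by a function $F_{Y'}$ as in Lemma 2, extended by zero to the other tori. Let $F=\sum_{Y'\in\mathcal Y_k}F_{Y'}$. Each $F_{Y'}$ vanishes to order $N$ along the other members of $\mathcal Y_k$. Thus $JF=c$, and
$$\delta J(f-F)=\delta Jf-\delta\delta^+\delta Jf=0.$$
This gives the required vanishing along $\mathcal Y_k$. It also gives $\Delta_g(f-F)=0$ when $\dim D_g=k$. If $\dim D_g<k$, then $F$ vanishes on $D_g$ and on $D'_g$, so again $\Delta_g(f-F)=0$. ∎

## 3. Proof of Theorem C

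We first construct a matched infinite sum of irreducible characters with positive coefficients. We then show that it can be made finite.

For a Weyl invariant function $f$ and a dominant weight $\lambda$ of some $S_v$, put
$$f[\lambda]=\sum_{w\in W_v}\operatorname{sgn}(w)\,\hat f(\lambda+\rho-w\rho),$$
where $\rho$ is half the sum of the positive roots. If $f$ is a trigonometric polynomial, Weyl's character formula gives $f=\sum f[\lambda]\chi_\lambda$. Write $f\ge f'$ if $f[\lambda]\ge f'[\lambda]$ for all $\lambda$.

We have $|\lambda+\rho-w\rho|\ge|\lambda|$, since $\rho-w\rho$ is a sum of positive roots. With $K=\max|W_v|$, this gives
$$|f[\lambda]|\le K\|f\|_{\varepsilon,\infty}e^{-\varepsilon|\lambda|^2},\qquad\sum_\lambda|f[\lambda]|e^{\varepsilon|\lambda|^2}\le K\|f\|_{\varepsilon,1},\qquad f[\lambda]\ne0\Rightarrow|\lambda|^2\le\deg f.\tag{2}$$

Call $f$ *real* if its Fourier coefficients are real. Its *real part* is $\frac12\big(f(t)+\overline{f(t^{-1})}\big)$. Taking the real part preserves matchedness and does not increase the norms. The same holds for projecting to a fixed weight of $Z$.

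### 3.1. A positive infinite sum

**Lemma 4.** For small $\varepsilon_0>0$ there is a real matched function $F$ with $\|F\|_{\varepsilon_0,\infty}<\infty$ and $F[\lambda]>0$ for all $\lambda$.

*Proof.* On a torus $T$ with an inner product, put
$$\Theta_T(t)=\sum_{\exp x=t}e^{-\pi^2|x|^2/\varepsilon}.$$
Its Fourier coefficients are $a_Te^{-\varepsilon|\mu|^2}$, where $a_T=(\varepsilon/\pi)^{\dim T/2}/\operatorname{vol}T$. Let $\Theta=(\Theta_{T_v})_v$. Weyl's denominator formula gives
$$\Theta[\lambda]=a_{T_v}e^{-\varepsilon|\lambda|^2}\prod_{\alpha>0}\big(1-e^{-2\varepsilon(\lambda+\rho,\alpha)}\big)\ge c\,\varepsilon^{K'}e^{-\varepsilon|\lambda|^2}\qquad(0<\varepsilon\le1),\tag{3}$$
with constants $c>0$ and $K'$ independent of $\lambda$ and $\varepsilon$.

Restrict $\Theta$ to a flat $Y=tY_0$, and group the terms by the component $b$ of $x$ normal to $Y$. The vector $b$ runs over a coset of a lattice, and this coset contains $0$ exactly when $Y=Y_0$. Each $b$ contributes $e^{-\pi^2|b|^2/\varepsilon}$ times a translate of $\Theta_{Y_0}$.

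So, up to an error $O(e^{-c'/\varepsilon})$ in $\|\cdot\|_{\varepsilon,\infty}$ for some $c'>0$, the restriction of $\Theta$ to $D_g$ is $\Theta_{D_g^0}$ on the identity component and zero on the other components. Since $g$ is an isometric isomorphism, $\|\Delta\Theta\|_{\varepsilon,\infty}=O(e^{-c'/\varepsilon})$ as $\varepsilon\to0$. Tameness gives $\|\Phi\Delta\Theta\|_{\varepsilon,\infty}=O(e^{-c'/(2\varepsilon)})$.

By (2) and (3), the real part of $\Theta-\Phi\Delta\Theta$ has the required properties when $\varepsilon=\varepsilon_0$ is small. ∎

From now on fix $\varepsilon=\varepsilon_0/2$. Write $\|\cdot\|=\|\cdot\|_{\varepsilon,1}$ and $\mathcal N(f)=\sum|f[\lambda]|e^{\varepsilon|\lambda|^2}$. Then $\|F\|<\infty$.

### 3.2. Large highest weights

We prove Theorem C by induction on $\max\dim T_v-\dim Z$. Fix the irreducible character that is to occur, and let $\omega$ be its $Z$-weight. Let $\mathcal I$ be the set of dominant weights of $Z$-weight $\omega$, taken over all $v$.

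**Lemma 5.** For all but finitely many $\lambda\in\mathcal I$ there are real invariant trigonometric polynomials $b_\lambda$ and $r_\lambda$ of $Z$-weight $\omega$ such that

* $b_\lambda$ is matched and $b_\lambda\ge\chi_\lambda+r_\lambda$;
* $\mathcal N(r_\lambda)\le e^{\varepsilon|\lambda|^2}$;
* $r_\lambda[\lambda']=0$ whenever $|\lambda'|\ge|\lambda|$.

*Proof.* If $\max\dim T_v=\dim Z$, then $\mathcal I$ is finite. In general, suppose that infinitely many distinct weights $\lambda_n\in\mathcal I$ fail. We may assume that they lie in one lattice $\Lambda_{v_0}$, and we pass to subsequences freely.

Call a sequence $h_n$ *negligible* if
$$\|h_n\|=o\big(e^{\varepsilon|\lambda_n|^2}\big)\quad\text{and}\quad\deg h_n-|\lambda_n|^2\to-\infty.$$
Tame maps preserve negligibility. We shall find trigonometric polynomials $f_n$, and families of characters $p_n\ge\chi_{\lambda_n}$, such that $\Delta f_n$ and $f_n-p_n$ are negligible.

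This suffices. The function $f_n-\Phi\Delta f_n$ is then matched and differs from $p_n$ by a negligible sequence. Take real parts and project to weight $\omega$. By (2), $\lambda_n$ does not fail for large $n$, a contradiction.

*Step 1: the direction of the $\lambda_n$.* Choose a rational subspace $E$, with $\operatorname{Lie}Z\subset E\subset\operatorname{Lie}T_{v_0}$, of least dimension such that $\operatorname{dist}(\lambda_n,E)$ is bounded along a subsequence. Pass to that subsequence. The $\lambda_n$ are unbounded and have a fixed projection to $\operatorname{Lie}Z$, so $E\ne\operatorname{Lie}Z$.

Let $U=\exp E$. The charts $j:U\to T_{v(j)}$ are homomorphisms, and we also write $j$ for their differentials. There is a full lattice of vectors $\xi\in E$ such that $j\xi\in\Lambda_{v(j)}$ for every $j$, and
$$e^{gj\xi}\circ g=e^{j\xi}\ \text{ on }D_g\qquad\text{whenever }jU\subset D_g.\tag{4}$$
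The first requirement holds on a full lattice by rationality. Equation (4) holds on $D_g^0$ because $g$ is isometric. It holds on all of $D_g$ after passing to a sublattice of finite index.

We may therefore write $\lambda_n=\xi_n+\kappa$, with $\xi_n$ in this lattice and $\kappa$ fixed. By minimality of $E$,
$$\operatorname{dist}(\xi_n,E')\to\infty\quad\text{for every rational subspace }E'\text{ with }\operatorname{Lie}Z\subset E'\subsetneq E.\tag{5}$$

*Step 2: a smaller system.* For each chart $j$, let $S_j$ be the centralizer of $jU$ in $S_{v(j)}$. It is connected, has maximal torus $T_{v(j)}$, and has Weyl group $W_j=\{w\in W_{v(j)}:wj=j\}$. Whenever $jU\subset D_g$, use $g$ as a gluing map from the torus of $S_j$ to the torus of $S_{gj}$. This defines a system whose central torus is $U$, embedded in $S_j$ by $j$.

Since $\dim U>\dim Z$, the induction hypothesis applies. It gives a matched family of characters $(a_j)$ in which $a_{\mathrm{id}}$ contains the irreducible character with extremal weight $\kappa$. Project this family to the $U$-weight $\kappa|_U$. Then every weight $\eta$ of $a_j$ satisfies $(\eta,j\xi_n)=(\kappa,\xi_n)$, and so
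$$|j\xi_n+\eta|^2=|\lambda_n|^2+O(1).\tag{6}$$
Define $f_n$ on $T_v$ by
$$f_n=\sum_{j:\,v(j)=v}e^{j\xi_n}a_j.$$

*Step 3: $\Delta f_n$ is negligible.* The map $j\mapsto gj$ is a bijection from the charts with image in $D_g$ to those with image in $D'_g$. The corresponding terms of $\Delta_gf_n$ cancel, by (4) and because $(a_j)$ is matched.

Suppose $jU\not\subset D_g$. By (5), $\operatorname{dist}(j\xi_n+\eta,\operatorname{Lie}D_g)\to\infty$ for each weight $\eta$ of $a_j$. By (6) and Pythagoras, the restriction of $e^{j\xi_n}a_j$ to $D_g$ is negligible. The same argument applies to $D'_g$.

*Step 4: $f_n$ is close to a character.* Since $a_{wj}\circ w=a_j$, the function $f_n$ is a fixed finite sum of expressions
$$s_n=\sum_{w\in W_v/W_j}w\big(e^{j\xi_n}a\big),$$
where $v=v(j)$ and $a$ is an irreducible constituent of $a_j$. We take one $j$ from each $W_v$-orbit, including $j=\mathrm{id}$.

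If $\alpha$ is a root of $S_v$ but not of $S_j$, then $|(\alpha,j\xi_n)|\to\infty$ by (5). Passing to a subsequence, choose a positive system for which every $j\xi_n$ is dominant. Let $\eta$ be the highest weight of $a$. For large $n$, the weight $\mu_n=j\xi_n+\eta$ is dominant. We claim that $\chi_{\mu_n}-s_n$ is negligible. By Weyl invariance it suffices to examine dominant weights.

For large $n$, only the coset $W_j$ contributes dominant weights to $s_n$. Indeed, the pairing of $wj\xi_n$ with any root is either zero or large in absolute value. So if $w(j\xi_n+\eta')$ is dominant for a weight $\eta'$ of $a$, then $wj\xi_n$ is dominant. This forces $wj\xi_n=j\xi_n$, and hence $w\in W_j$.

We use two standard facts about the multiplicity of $\mu_n-\beta$ in $\chi_{\mu_n}$. If $\beta$ is a sum of roots of $S_j$, it equals the multiplicity in $e^{j\xi_n}a$. In all cases it is at most the Kostant partition function of $\beta$, which is bounded by a fixed polynomial in $|\beta|$.

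Thus a dominant weight $\mu_n-\beta$ occurs in $\chi_{\mu_n}-s_n$ only if $\beta$ involves a simple root outside $S_j$. For such $\beta$ we have $(\beta,\mu_n)\ge m_n$, where $m_n\to\infty$ is independent of $\beta$. Since $(\beta,\mu_n-\beta)\ge0$,
$$|\mu_n|^2-|\mu_n-\beta|^2=(\beta,\mu_n)+(\beta,\mu_n-\beta)\ge\max(m_n,|\beta|^2).$$
Together with (6), this gives the degree condition, and
$$\|\chi_{\mu_n}-s_n\|\le K e^{\varepsilon|\lambda_n|^2}e^{-\varepsilon m_n/2}\sum_\beta(1+|\beta|)^Ke^{-\varepsilon|\beta|^2/2}$$
for some constant $K$. The claim follows.

Let $p_n$ be the sum of all these characters $\chi_{\mu_n}$. One of them has extremal weight $\xi_n+\kappa=\lambda_n$, so $p_n\ge\chi_{\lambda_n}$. ∎

### 3.3. Truncation

Let $\Sigma\subset\mathcal I$ be a finite set containing the exceptions in Lemma 5 and the highest weight that is to occur. In this subsection, "polynomial" means a real invariant trigonometric polynomial of $Z$-weight $\omega$.

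**Claim.** For every polynomial $f$ there are a matched polynomial $b$ and a combination $h$ of the $\chi_\lambda$ with $\lambda\in\Sigma$, such that $f+b\ge h$ and $\mathcal N(h)\le\mathcal N(f)$.

By taking positive combinations, it suffices to treat $f=\pm\chi_\lambda$. For $f=\chi_\lambda$, take $b=h=0$. For $f=-\chi_\lambda$ with $\lambda\in\Sigma$, take $b=0$ and $h=f$. Otherwise $-\chi_\lambda+b_\lambda\ge r_\lambda$ and $\mathcal N(r_\lambda)\le\mathcal N(\chi_\lambda)$. The claim holds for $r_\lambda$ by induction on $|\lambda|$, and hence for $-\chi_\lambda$.

Now replace the function $F$ of Lemma 4 by its component of weight $\omega$, and put $3\theta=\min_{\lambda\in\Sigma}F[\lambda]>0$. Let $F_k$ be the part of the Fourier series of $F$ with $|\mu|\le k$. Then $F_k\to F$ and $\Delta F_k\to0$ in $\|\cdot\|$. So $F_k-\Phi\Delta F_k\to F$. Taking real parts and projecting to weight $\omega$, we get a matched polynomial $F'$ with $\mathcal N(F'-F)\le\theta$.

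Write $F'=F'_+-F'_-$ according to the signs of the coefficients $F'[\lambda]$. Then $\mathcal N(F'_-)\le\theta$, and $F'_+[\lambda]\ge2\theta$ for $\lambda\in\Sigma$. Apply the Claim to $f=-F'_-$. Since $|h[\lambda]|\le\theta$, we obtain
$$F'+b\ge F'_++h\ge0,$$
with strictly positive coefficients on $\Sigma$.

Being matched is a system of homogeneous linear equations, with integer coefficients, in the numbers $f[\lambda]$. Hence there is a nonnegative rational solution with the same support as $F'+b$. Clearing denominators proves Theorem C. ∎

## 4. Proof of Theorem B and its corollary

For a unitary representation $\pi$ of a compact Lie group, put $q_\pi(x)=-\operatorname{tr}(d\pi(x)^2)$, normalized by a universal constant so that $q_\pi(x)$ is the sum of the squares of the integer weights when $\exp x=1$.

**Lemma 6.** Every invariant positive definite quadratic form $q$ on $\operatorname{Lie}B$ is a finite sum $\sum r_iq_{\pi_i}$, with all $r_i>0$ and $\pi_1$ faithful.

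*Proof.* Subtracting a small multiple of the form of a faithful representation, we may ignore the last requirement.

Suppose first that $B$ is connected. Then $q$ is the sum of a form on the centre and of positive multiples of the forms of the adjoint representations on the simple ideals. The forms of the one-dimensional representations generate a convex cone that is dense in the positive semidefinite forms on the centre. This cone therefore contains every positive definite form on the centre.

In general, decompose $q$ for $B^0$ and induce to $B$. Induction replaces a form by the sum of its $B/B^0$-conjugates, and $q$ is $B$-invariant. ∎

**Proof of Theorem B.** Assume (1). By the Peter–Weyl theorem and the descending chain condition for closed subgroups of compact Lie groups, some finite-dimensional representation of the amalgam is faithful on both $B$ and $C$. This gives (2). Pulling back the trace form shows that (2) implies (3).

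Assume (3). By Lemma 6, $\sum r_iq_{\pi_i}=\sum r'_jq_{\pi'_j}$ on $\operatorname{Lie}A$, for representations $\pi_i$ of $B$ and $\pi'_j$ of $C$, with positive coefficients and with $\pi_1,\pi_1'$ faithful. This equality can be tested on the lattice $\ker\exp$ of a maximal torus of $A$, where all the forms are integral. So it has a solution in positive integers. Taking direct sums gives embeddings $B\subset U(m)$ and $C\subset U(m')$ whose trace forms agree on $\operatorname{Lie}A$.

There are finitely many closed abelian subgroups $A_i\subset A$ such that every element of $A$ is conjugate into one of them. One may take Cartan subgroups; see [BtD, IV.4]. Conjugate the two images of each $A_i$ into the diagonal tori. This gives isometric gluing maps. Adding their inverses and the Weyl groups, we get a system on $U(m)$ and $U(m')$ with $Z=1$.

By Theorem C, there are representations of $U(m)$ and $U(m')$ that contain the natural ones and whose characters agree on every $A_i$. They are faithful, and their characters agree on $A$. After a unitary conjugation, the representations themselves agree on $A$. This proves (2). ∎

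**Proof of the Corollary.** Suppose that $\operatorname{Lie}A$ is zero or irreducible. Its invariant inner products are then proportional, so (3) always holds after rescaling. Let $B$ and $C$ be arbitrary compact groups containing $A$. Their Lie quotients that are faithful on $A$ separate points. Amalgamate each pair of such quotients and take the product of the amalgams.

Suppose that $\operatorname{Lie}A$ is reducible. It then has non-proportional invariant inner products. By Lemma 6, there are faithful representations $\pi,\pi'$ of $A$ with $q_\pi$ and $q_{\pi'}$ not proportional. The representations $\pi\oplus\bar\pi$ and $\pi'\oplus\bar\pi'$ embed $A$ in two special unitary groups. Their invariant inner products are multiples of the trace forms, so (3) fails. ∎

## 5. Signatures and an invariant

### 5.1. Intertwining

Let $R_n=\mathbb Z[e_1,\dots,e_{n-1}]$ be the representation ring of $SL_n$, where $e_i$ is the $i$-th exterior power of the natural character $V=V_n$. We allow $n=1$, with $R_1=\mathbb Z$.

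A *signature* $\sigma:m\to n$ is a character $\sigma\in R_m$ of dimension $n$. Over any field $\mathbb F$ of characteristic zero, signatures correspond bijectively to homomorphisms $\mathfrak{sl}_m(\mathbb F)\to\mathfrak{sl}_n(\mathbb F)$ up to conjugation by $GL_n(\mathbb F)$.

A signature induces a ring map $\sigma^*:R_n\to R_m$ with $\sigma^*V_n=\sigma$. This map commutes with exterior powers, with duality, and with the Adams operations $\psi^kf(t)=f(t^k)$. The composite $\tau\sigma$ is the signature $\sigma^*\tau$.

Two sequences of signatures *intertwine* if there are signatures
$$n_{i_1}\to n'_{j_1}\to n_{i_2}\to n'_{j_2}\to\cdots,$$
with increasing indices, such that the composite of any two consecutive arrows is the given connecting signature. The next lemma is the argument of [Ba, §3], applied to arbitrary representations.

**Lemma 7.** The unions of two chains of algebras $\mathfrak{sl}_n(\mathbb F)$ are isomorphic if and only if their sequences of signatures intertwine.

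*Proof.* An isomorphism and its inverse carry each term of one chain into a term of the other. This gives an intertwining. Conversely, realize the intertwining signatures one after another. Conjugate each new homomorphism in its target so that the new triangle commutes exactly. The resulting maps induce mutually inverse isomorphisms. ∎

### 5.2. Tangent vectors modulo 7

Let $X_n$ be the finite set of conjugacy classes of elements $t\in SL_n(\mathbb C)$ with $t^6=1$. Fix a prime of the ring of algebraic integers lying over $7$. Reduction identifies the roots of unity of order prime to $7$ with $\overline{\mathbb F}_7^{\times}$, and the sixth roots of unity with $\mathbb F_7^\times$.

Each $t\in X_n$ thus gives a homomorphism $R_n\to\mathbb F_7$. The kernels $\mathfrak m_t$ are distinct. Let $\mathcal T_t$ be the space of derivations $R_n\to\mathbb F_7$ at $t$. It is dual to $\mathfrak m_t/(\mathfrak m_t^2+7R_n)$. Write $d_tf$ for the functional $\partial\mapsto\partial f$ on $\mathcal T_t$.

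A signature $\sigma:m\to n$ induces a map $X_m\to X_n$, written $t\mapsto\sigma t$. It also induces maps $\sigma_*:\mathcal T_t\to\mathcal T_{\sigma t}$.

We use the divided Adams operations on differentials, which are familiar from the theory of the de Rham–Witt complex [He]. In the free module $\Omega=\Omega_{R_n/\mathbb Z}$, Newton's identities give
$$-\frac{d\lambda_{-s}(f)}{\lambda_{-s}(f)}=\sum_{k\ge1}\frac{d\psi^kf}{k}\,s^k,\qquad\text{where }\lambda_{-s}(f)=\sum_i(-s)^i\lambda^if.$$
Hence $d\psi^kf/k\in\Omega$. View $\partial\in\mathcal T_t$ as a map $\Omega\to\mathbb F_7$, and put $(\theta_k\partial)(f)=\partial(d\psi^kf/k)$.

Since $\Omega$ is torsion free, this defines linear maps $\theta_k:\mathcal T_t\to\mathcal T_{t^k}$ that satisfy $\theta_k\theta_l=\theta_{kl}$ and commute with every $\sigma_*$. Taking $f=V$ gives
$$\sum_{k\ge1}(\theta_k\partial)(V)\,s^k=-\frac{\sum_{i=1}^{n-1}(-s)^i\,\partial e_i}{\det(1-st)}\quad\text{in }\mathbb F_7[[s]].\tag{7}$$
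So $\partial=0$ if and only if $(\theta_k\partial)(V)=0$ for all $k$. Applied to $\sigma_*\partial$, this gives
$$\sigma_*\partial=0\iff(\theta_k\partial)(\sigma)=0\text{ for all }k\ge1.\tag{8}$$

Put $P_t=\{\partial\in\mathcal T_t:\theta_2\partial=\theta_3\partial=0\}$. Then $\sigma_*P_t\subset P_{\sigma t}$. Moreover,
$$P_t\neq0\quad\text{if every sixth root of unity is an eigenvalue of }t.\tag{9}$$
Indeed, in that case $1-s^6$ divides $\det(1-st)$. We can then choose the values $\partial e_i$ so that the series (7) equals $s/(1-s^6)$. None of its exponents is divisible by $2$ or $3$, so $\theta_2\partial=\theta_3\partial=0$.

### 5.3. The invariant

Let $L$ be the union of a chain of algebras $\mathfrak{sl}_{n_i}(\mathbb F)$. Put $X_\infty=\varinjlim X_{n_i}$. This set has an identity class and power maps. For $t\in X_\infty$, let $P_t^\infty$ be the direct limit of the spaces $P_t$ along the chain.

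Define a bipartite graph $\mathcal G(L)$. Its left vertices are the classes of order $2$ in $X_\infty$, and its right vertices are the classes of order $3$. Join $a$ to $b$ if there is $t\in X_\infty$ with
$$t^3=a,\qquad t^4=b,\qquad P^\infty_t\ne0.$$
By Lemma 7, the graph $\mathcal G(L)$, with its two sides distinguished, is an isomorphism invariant of $L$. It is computed from the signatures alone, so it does not change under extension of scalars.

### 5.4. Separating characters

Call $f\in R_n\otimes\mathbb Q$ *separating* if the functions $\psi^kf$, $k\ge1$, separate points and tangent vectors of $\operatorname{Spec}(R_n\otimes\mathbb C)=T/W$. Here $T$ is the complex diagonal torus. The character $V$ is separating, and so is any nonzero multiple of a separating element.

**Lemma 8.**

(a) If $f$ is separating and $h\in R_n\otimes\mathbb Q$, then $f+ch$ is separating for all but finitely many $c\in\mathbb Q$.

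(b) If a signature $\sigma:m\to n$ is separating, then $\sigma^*\otimes\mathbb Q$ is surjective.

*Proof.* (a) Let $\Xi$ be the finite set of weights of $f$ and $h$. For $t\in T$ and $\zeta\in\mathbb C^\times$, let $f_{t,\zeta}(x)$ be the sum of $\hat f(\mu)e^{\mu(x)}$ over those $\mu\in\Xi$ with $e^\mu(t)=\zeta$. Then
$$\psi^kf(t\exp x)=\sum_\zeta\zeta^kf_{t,\zeta}(kx).$$
The functions $k\mapsto\zeta^kk^d$ are linearly independent. This has two consequences.

First, $t$ and $t'$ are separated exactly when $f_{t,\zeta}(0)\ne f_{t',\zeta}(0)$ for some $\zeta$.

Second, the cotangent space of $T/W$ at $t$ is $I/I^2$, where $I$ is the augmentation ideal of $\mathbb C[\operatorname{Lie}T]^{W_t}$. The differentials of the $\psi^kf$ span the same subspace of it as the homogeneous components of positive degree of the $f_{t,\zeta}$.

Both conditions say that a matrix depending linearly on $f$ has full rank. These matrices depend only on $W_t$ and on the equalities among the numbers $e^\mu(t)$ and $e^\mu(t')$, $\mu\in\Xi$. So only finitely many matrices occur, and each excludes only finitely many $c$.

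(b) We may assume $m\ge2$. Any nontrivial signature has finite kernel on $T$, so it makes $R_m$ a finite $R_n$-module. The induced map of varieties is therefore finite, and it is injective on points and on tangent vectors. Such a map is a closed immersion. ∎

## 6. A category attached to a bipartite graph

Let $\Gamma$ be a countable bipartite graph with nonempty left and right sides.

An *object* is a pair $(n,c)$. Here $c$ colours each class of order $2$ in $X_n$ by a left vertex of $\Gamma$, and each class of order $3$ by a right vertex. We require $c(t^{-1})=c(t)$.

A class $t\in X_n$ is *dead* if it has order $6$ and $c(t^3)$ is not adjacent to $c(t^4)$. All other classes are *marked*. Powers of marked classes are marked, and inverses of dead classes are dead.

A *morphism* $(m,c)\to(n,c')$ is a signature $\sigma$ satisfying three conditions.

* **(M1)** $\sigma^*\otimes\mathbb Q$ is surjective.
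* **(M2)** $\sigma$ preserves colours.
* **(M3)** $d_t\sigma=d_tV_m$ for every marked $t\in X_m$.

By (M1), $\sigma$ is injective on semisimple conjugacy classes. So it preserves orders, and (M2) makes sense. Morphisms are closed under composition. By (M3) and (8),
$$\sigma_*\text{ is injective on }\mathcal T_t\text{ for every marked }t.\tag{10}$$
Any signature satisfying (M1) and (M3) becomes a morphism if we transport the colours and then extend them to the remaining classes.

**Proposition 9.** Given morphisms $\sigma_i:(m,c)\to(n_i,c_i)$ for $i=1,2$, there are morphisms $\tau_i$ from $(n_i,c_i)$ to a common object with $\tau_1\sigma_1=\tau_2\sigma_2$.

*Proof.* Write $R=R_m$ and $R^i=R_{n_i}$. Call a pair $(f_1,f_2)$ *matched* if $\sigma_1^*f_1=\sigma_2^*f_2$.

*Step 1: there is a matched pair $f\in R^1\times R^2$ with $d_tf_i=d_tV$ at every marked $t\in X_{n_i}$.*

The ring $R$ is a finite $R^i$-module. Let $t\in X_{n_i}$ be marked. We claim that
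$$\mathfrak m_tR=\mathfrak m_s\ \text{ if }t=\sigma_is,\qquad\mathfrak m_tR=R\ \text{ if }t\notin\sigma_iX_m.\tag{11}$$
Any homomorphism $R\to\overline{\mathbb F}_7$ is the reduction of evaluation at a class $s$ of finite order prime to $7$. If it kills $\mathfrak m_t$, then $\sigma_is$ and $t$ have the same reduced characteristic polynomial, so $\sigma_is=t$. By (M1), $s$ is unique and $s^6=1$.

Hence the finite $\mathbb F_7$-algebra $R/\mathfrak m_tR$ is zero, or is local with maximal ideal induced by $\mathfrak m_s$. In the second case $s$ is marked, and the tangent space of this algebra is the kernel of $\sigma_{i*}$ on $\mathcal T_s$. That kernel is zero by (10), so the algebra is $\mathbb F_7$. This proves (11).

Let $M_i=R/\sigma_i^*R^i$, and let $\mathfrak a_i\subset R^i$ be its annihilator. By (11), $\mathfrak m_tM_i=M_i$ for every marked $t$. Nakayama's lemma gives $\mathfrak a_i\not\subset\mathfrak m_t$. The image $\mathfrak c_i=\sigma_i^*\mathfrak a_i$ is the conductor of $\sigma_i^*R^i$ in $R$. It is an ideal of $R$, and it lies in no $\mathfrak m_s$ with $s$ marked.

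Put $I_i=\prod_t(\mathfrak m_t^2+7R^i)$ and $I=\prod_s(\mathfrak m_s^2+7R)$, with products over the marked classes. By (11), $I_iR=I$.

By the Chinese remainder theorem, choose $g_i\in\mathfrak a_i$ with $g_i\in\mathfrak m_t$ and $d_tg_i=d_tV$ for all marked $t$. In the same way choose $g\in\mathfrak c_1\mathfrak c_2$ with $g\in\mathfrak m_s$ and $d_sg=d_sV$ for all marked $s$. By (M3),
$$g-\sigma_i^*g_i\in\mathfrak c_i\cap I=\mathfrak c_iI=\sigma_i^*(\mathfrak a_iI_i).$$
So $g=\sigma_i^*f_i$ for some $f_i\in g_i+I_i$. The pair $f=(f_1,f_2)$ is as required.

*Step 2: general position.* Consider the following finitely many conditions on a rational matched pair $w$.

* (i) $w_1$ is separating.
* (ii) $w_2$ is separating.
* (iii) $w_1(a)\ne w_2(b)$. There is one such condition for each $(a,b)\in X_{n_1}\times X_{n_2}$ with $a\notin\sigma_1X_m$ or $b\notin\sigma_2X_m$.

Each condition holds for some pair. For (i), take $w_1=V$ and obtain $w_2$ from (M1). Condition (ii) is symmetric. For (iii), suppose $a\notin\sigma_1X_m$. By (M1), $a$ lies outside the zero set of $\ker\sigma_1^*$, so a pair $(h,0)$ works. The other case is symmetric.

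Each condition is invariant under nonzero scalars. If $w$ satisfies it and $w'$ is any rational matched pair, then $w+rw'$ satisfies it for all but finitely many $r\in\mathbb Q$. For (i) and (ii) this is Lemma 8(a). Hence some integral matched pair $w$ satisfies all the conditions. So does $f'=f+7rw$ for a large integer $r$.

*Step 3: positivity.* The $\sigma_i$ embed $SU(m)$ in $SU(n_i)$. Suitable rational multiples of the two trace forms agree on $\mathfrak{su}(m)$. Apply Theorem C, gluing the two images of the maximal torus of $SU(m)$. It gives a nonzero matched pair of characters $u$ containing every irreducible character that occurs in $f'$.

For a large integer $r'$, the pair
$$(\tau_1,\tau_2)=f'+7r'u$$
consists of characters and satisfies (i)–(iii). Since it is matched, $\tau_1$ and $\tau_2$ have the same dimension $n$, and $\tau_1\sigma_1=\tau_2\sigma_2$. Lemma 8(b) gives (M1). Step 1 gives (M3), because $\tau_i\equiv f_i\pmod 7$.

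If the classes $\tau_1a$ and $\tau_2b$ are equal, then by (iii) and (M1), $a$ and $b$ come from the same class in $X_m$. So the two transported colourings agree where both are defined. Extend them to $X_n$. ∎

**Lemma 10.** Let $(n,c)$ be an object.

(a) Any given vertex of $\Gamma$ occurs as a colour in the target of some morphism from $(n,c)$.

(b) Let $a,b\in X_n$ have orders $2$ and $3$. There are a morphism $\sigma$ from $(n,c)$ and a class $t$ in its target with $t^3=\sigma a$, $t^4=\sigma b$ and $P_t\ne0$.

(c) There is a morphism $\sigma$ from $(n,c)$ with $\sigma_*P_t=0$ for every dead $t\in X_n$.

*Proof.* (a) Take $\sigma=V+6$. Its target has classes of orders $2$ and $3$ outside the image of $X_n$. We may colour them as we wish.

(b) Let $U=V+7V^*+j$, where $j\ge1$ is chosen so that $N=\dim U\equiv1\pmod7$. Put $\sigma=NU$. Condition (M3) is clear. The image of $\sigma^*\otimes\mathbb Q$ contains $V+7V^*$ and its dual. It therefore contains $V$ and all $\psi^kV$, which gives (M1).

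Let $t$ be the Kronecker product of the images of $a$ and $b$ in the representation $U$. Then $t^3=\sigma a$ and $t^4=\sigma b$ as conjugacy classes. Every sixth root of unity is an eigenvalue of $t$, so (9) applies.

(c) By the Chinese remainder theorem, choose $f\in R_n$ with $d_tf=d_tV$ at the marked classes and $d_tf=0$ at the dead classes. By Lemma 8(a), $f'=f+7rV$ is separating for a large integer $r$. Let $u$ be a nonzero character containing every irreducible character that occurs in $f'$. For a large integer $r'$, the element $\sigma=f'+7r'u$ is a separating character. It satisfies (M1) and (M3).

Let $t$ be dead and $\partial\in P_t$. If $\gcd(k,6)>1$, then $\theta_k\partial=0$. Otherwise $t^k=t^{\pm1}$ is dead, so $(\theta_k\partial)(\sigma)=0$. By (8), $\sigma_*\partial=0$. ∎

## 7. Proof of Theorem A

Given a graph $H$ on $\mathbb N$, define a bipartite graph $\Gamma$. Its left side is $\mathbb N$. Its right side consists of the singletons $\{v\}$ and the edges of $H$. Adjacency is membership. Then $\Gamma$ determines $H$, and distinct vertices on the same side of $\Gamma$ have distinct neighbourhoods.

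**Construction.** In the category attached to $\Gamma$ we build a Fraïssé sequence (compare [Ku])
$$x_0=(1,\varnothing)\to x_1\to x_2\to\cdots$$
with the following property.

> **(E)** For every morphism $\sigma:x_i\to y$ there are $j>i$ and a morphism $\tau:y\to x_j$ such that $\tau\sigma$ is the connecting morphism.

Code all possible objects and morphisms by natural numbers, independently of $H$. Fix a list in which every pair consisting of an index and a code occurs infinitely often. At step $k$, consider the $k$-th pair $(i,\sigma)$. If $i\le k$ and $\sigma$ is a morphism from $x_i$, amalgamate it with $x_i\to x_k$ by Proposition 9. Use the amalgam with the least code to define $x_k\to x_{k+1}$. Otherwise let $x_k\to x_{k+1}$ be the identity. This gives (E).

Fix a realization over $\mathbb Q$ of every signature. Let $L_H$ be the union of the resulting chain of algebras $\mathfrak{sl}_{n_i}(\mathbb Q)$, with a basis extended at each stage by a fixed rule. By Lemma 10(a) and (E), $n_i\to\infty$.

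Whether a code represents a morphism depends on only finitely many edges and non-edges of $H$. Hence the structure constants of $L_H$ are Borel, and indeed continuous, functions of $H$.

**Isomorphic graphs give isomorphic algebras.** An isomorphism $H\cong H'$ identifies the two categories without changing any signature. We then have two sequences $(x_i)$ and $(x'_j)$ in one category. Both satisfy (E), and $x_0=x'_0$.

Start with the identity $x_0\to x_0'$. Given $\varphi:x_i\to x'_j$, property (E) for the first sequence gives $\psi:x'_j\to x_{i'}$ such that $\psi\varphi$ is the connecting morphism. Property (E) for the second sequence then gives $\varphi':x_{i'}\to x'_{j'}$ such that $\varphi'\psi$ is the connecting morphism. Continuing, we intertwine the two sequences of signatures. By Lemma 7, $L_H\cong L_{H'}$ over $\mathbb Q$.

**The algebra determines the graph.** The colourings of the $x_i$ give a map $c$ from the vertices of $\mathcal G(L_H)$ to the vertices of $\Gamma$. It is onto, by Lemma 10(a) and (E). We claim that
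$$a\text{ is adjacent to }b\text{ in }\mathcal G(L_H)\iff c(a)\text{ is adjacent to }c(b)\text{ in }\Gamma.$$

Suppose that $c(a)$ and $c(b)$ are adjacent. Apply Lemma 10(b) at a stage containing $a$ and $b$. The resulting class $t$ is marked and has $P_t\neq0$. By (E), it maps to a class in $X_\infty$ with cube $a$ and fourth power $b$. By (10), $P_t$ injects at every later stage. So $a$ and $b$ are adjacent.

Suppose that $c(a)$ and $c(b)$ are not adjacent. Any $t\in X_\infty$ with $t^3=a$ and $t^4=b$ is dead at every stage where it appears. By Lemma 10(c) and (E), the space $P_t$ at each such stage maps to zero at a later stage. So $P_t^\infty=0$, and $a$ and $b$ are not adjacent.

It follows that two vertices on the same side of $\mathcal G(L_H)$ have the same neighbourhood exactly when they have the same colour. Identifying such vertices recovers $\Gamma$, and hence $H$. Finally, $\mathcal G(L_H)=\mathcal G(L_H\otimes\mathbb F)$ is an isomorphism invariant of $L_H\otimes\mathbb F$. Therefore $L_H\otimes\mathbb F\cong L_{H'}\otimes\mathbb F$ implies $H\cong H'$. ∎
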